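\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\lrt}{\longrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SX}{\mathscr{X}}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

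\begin{document}

\title[$\tau$-tilting subcategories and $\tau$-triples]{On the bijection between support $\tau$-tilting subcategories and $\tau$-cotorsion torsion triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asadollahi, Sadeghi and Treffinger proved that the support $\tau$-tilting subcategories of an abelian category with enough projective objects correspond bijectively to its $\tau$-cotorsion torsion triples, and that the tilting subcategories correspond to the cotorsion torsion triples. We give a short, self-contained proof of both statements. It rests on one formula, which writes any quotient of an object of a support $\tau$-tilting subcategory $\ST$ as the cokernel of a morphism in $\ST$. The formula determines the Ext-projective objects of $\Fac(\ST)$ and, when $\ST$ is tilting, it also produces the cotorsion pair.
\end{abstract}

\maketitle

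\tableofcontents

\section{Introduction}
Since the work of Brenner and Butler \cite{BB} and of Happel and Ringel \cite{HR}, tilting modules have been studied through the torsion pairs that they generate. Adachi, Iyama and Reiten \cite{AIR} showed that, over a finite dimensional algebra, one obtains all functorially finite torsion classes by allowing support $\tau$-tilting modules. Their theory was carried over to functor categories by Iyama, J{\o}rgensen and Yang \cite{IJY}, to Hom-finite abelian categories by Liu and Zhou \cite{LZ}, and to an arbitrary abelian category $\SA$ with enough projective objects by Asadollahi, Sadeghi and Treffinger \cite{AST}. We fix such a category $\SA$ for the whole paper.

\begin{definition}[{\cite[Definition 3.1]{AST}}]\label{DefTau}
A subcategory $\ST$ of $\SA$, closed under finite direct sums and direct summands, is \emph{support $\tau$-tilting} if
\begin{itemize}
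\item[(T1)] $\ST$ is contravariantly finite;
\item[(T2)] $\Ext^1(\ST,\Fac(\ST))=0$;
\item[(T3)] each projective $P$ has an exact sequence $P\st{f}\lrt T^0\st{g}\lrt T^1\lrt 0$ with $T^0,T^1\in\ST$ and $f$ a left $\ST$-approximation.
\end{itemize}
\end{definition}

Bauer, Botnan, Oppermann and Steen \cite[Theorem 2.29]{BBOS} classified the tilting subcategories of $\SA$ by cotorsion torsion triples; they note that Beligiannis had obtained analogous results in an unpublished manuscript. Buan and Zhou \cite{BZ} gave a version for support $\tau$-tilting modules. For subcategories, the appropriate triples are the following.

\begin{definition}[{\cite[Definitions 4.1 and 4.4]{AST}}]\label{DefTriple}
Subcategories $\SC,\SD,\SF$ of $\SA$ form a \emph{$\tau$-cotorsion torsion triple}, or \emph{$\tau$-triple}, if
\begin{itemize}
\item[(C1)] $\SC={}^{\perp_1}\SD$;
\item[(C2)] each projective $P$ has an exact sequence $P\st{f}\lrt D\lrt C\lrt 0$ with $D\in\SC\cap\SD$, $C\in\SC$ and $f$ a left $\SD$-approximation;
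\item[(C3)] $\SC\cap\SD$ is contravariantly finite;
\item[(C4)] $(\SD,\SF)$ is a torsion pair.
\end{itemize}
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{AST}.

\begin{theorem}[{\cite[Theorem 5.7]{AST}; Theorem~\ref{Bijection} below}]
The assignments
\[
\Phi(\ST)=\bigl({}^{\perp_1}\Fac(\ST),\ \Fac(\ST),\ \ST^{\perp_0}\bigr),
\qquad
\Psi(\SC,\SD,\SF)=\SC\cap\SD
\]
are mutually inverse bijections between the support $\tau$-tilting subcategories and the $\tau$-cotorsion torsion triples of $\SA$. Under them, the tilting subcategories correspond exactly to the cotorsion torsion triples.
\end{theorem}

Apart from a comparison of axioms, the theorem makes three assertions:
\begin{itemize}
\item[(a)] a support $\tau$-tilting subcategory $\ST$ equals ${}^{\perp_1}\Fac(\ST)\cap\Fac(\ST)$;
\item[(b)] if $\ST$ is tilting, then $({}^{\perp_1}\Fac(\ST),\Fac(\ST))$ is a cotorsion pair;
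\item[(c)] in a cotorsion torsion triple, the objects of $\SC\cap\SD$ have projective dimension at most one.
\end{itemize}
In \cite{AST}, assertion (a) is obtained by identifying $\SA$ with a functor category and appealing to the proof of \cite[Proposition 5.3]{IJY}, while (c) rests on \cite{BBOS}. The closest earlier work, and the simplest complete proof that we know, is that of Pan, Zhang and Zhu \cite[Lemmas 3.3 and 3.4, Theorem 3.8, Corollary 3.9]{PZZ}, which also covers weakly idempotent complete exact categories. It treats (a), (b) and (c) separately, with two pushout diagrams for each; those for (c) operate on Yoneda $2$-extensions. Zhu and Wei \cite{ZW} use similar diagrams in extriangulated categories with enough projective and injective objects.

In the present proof, (a) and (b) have a common source. If $g$ is the cokernel of $f$, then
\begin{equation}\label{Formula}
\Coker(bf)\ \cong\ \Coker\begin{pmatrix} b\\ -g\end{pmatrix}
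\end{equation}
for every morphism $b$ composable with $f$. Together with (T3), and with no use of $\Ext$, this shows that each object of $\Fac(\ST)$ is the cokernel of a morphism in $\ST$. Assertion (a) follows at once. For tilting $\ST$, the same fact writes an arbitrary object as $E/D$ for a chain $D\subseteq E\subseteq T$ with $T\in\ST$, and both sequences required in (b) are read off from this chain. For (c), we split an epimorphism from a projective object onto a syzygy, by extending one morphism and lifting the result. These steps replace the six diagrams, and they use only elementary facts on abelian categories and the long exact sequences of $\Ext$.

The novelty is in these arguments and not in their conclusions. Formula \eqref{Formula} is an instance of the pasting law for pushouts. The short exact sequence that it yields is the one built in stages, using (T2), in \cite[Lemma 3.4]{PZZ}; for modules, the existence of such presentations is part of the definition of a quasitilting module \cite{AMV}. The matrix in \eqref{Formula} is a smaller relative of the mapping cones in the proofs of \cite[Proposition 5.3]{IJY} and \cite[Proposition 3.9]{AST}. Deriving one approximation sequence from another is an idea of Salce \cite{Sa} and of Auslander and Buchweitz \cite{AB}, and (c) is contained in \cite[Lemma 2.12]{BBOS}. The routine comparison of axioms follows \cite{BBOS,AST} and is included in full.

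Section~\ref{Sec:Prelim} contains the remaining definitions. Section~\ref{Sec:Tau} establishes \eqref{Formula} and (a). Section~\ref{Sec:Triples} deals with the map $\Psi$, including (c). Section~\ref{Sec:Bijection} deals with the map $\Phi$, including (b), and ends with the theorem.

\section{Preliminaries}\label{Sec:Prelim}
Subcategories are full and closed under isomorphisms, and $\Hom$ and $\Ext$ are taken in $\SA$. A subcategory $\SX$ is \emph{additively closed} if it is closed under finite direct sums and direct summands. We write $\Fac(\SX)$ for the subcategory of quotients of objects of $\SX$, and put
\[
\SX^{\perp_n}=\{A\mid \Ext^n(\SX,A)=0\},\qquad {}^{\perp_n}\SX=\{A\mid \Ext^n(A,\SX)=0\},
\]
where $\Ext^0=\Hom$. Then $\Fac(\SX)^{\perp_0}=\SX^{\perp_0}$. The subcategory ${}^{\perp_1}\SX$ is additively closed, is closed under extensions and contains the projective objects.

A \emph{right $\SX$-approximation} of $A$ is a morphism $X\to A$, with $X\in\SX$, through which every morphism from an object of $\SX$ to $A$ factors. Left approximations are dual. If all objects have right $\SX$-approximations, $\SX$ is \emph{contravariantly finite}.

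\begin{definition}
An additively closed, contravariantly finite subcategory $\ST$ is \emph{tilting} if $\Ext^i(\ST,\ST)=0$ for $i\geq 1$, its objects have projective dimension at most one, and each projective $P$ has an exact sequence $0\to P\to T^0\to T^1\to 0$ with $T^0,T^1\in\ST$.
\end{definition}

\begin{definition}
A pair $(\SD,\SF)$ of subcategories is a \emph{torsion pair} if $\Hom(\SD,\SF)=0$ and each object $A$ has a subobject $tA\in\SD$ with $A/tA\in\SF$.
\end{definition}

In this case every morphism from an object of $\SD$ to $A$ factors through $tA$. The morphisms $tA\to A\to A/tA$ also show that $\SF=\SD^{\perp_0}$ and $\SD={}^{\perp_0}\SF$. Hence $\SD$ is closed under quotients and extensions, and in particular it is additively closed.

\begin{definition}
A pair $(\SC,\SD)$ of subcategories is a \emph{cotorsion pair} if $\SC={}^{\perp_1}\SD$, $\SD=\SC^{\perp_1}$, and each object $A$ has exact sequences
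\[
0\lrt D\lrt C\lrt A\lrt 0,\qquad 0\lrt A\lrt D'\lrt C'\lrt 0
\]
with $C,C'\in\SC$ and $D,D'\in\SD$. If also $(\SD,\SF)$ is a torsion pair, then $(\SC,\SD,\SF)$ is a \emph{cotorsion torsion triple}.
\end{definition}

\begin{remark}
In \cite[Definition 3.1]{AST} the subcategory $\ST$ is called additive. As in \cite{IJY,PZZ}, we take this to include closure under summands, and the theorem requires this reading. Indeed, among finite dimensional vector spaces, those of dimension different from $1$ are closed under finite direct sums and satisfy (T1)--(T3), but they have the same image under $\Phi$ as the whole category.
\end{remark}

\section{$\tau$-tilting subcategories}\label{Sec:Tau}
The following lemma is the main step of the paper. It needs neither (T1) nor (T2).

\begin{lemma}\label{Key}
Let $\ST$ be an additively closed subcategory satisfying {\rm (T3)}. Then every $X\in\Fac(\ST)$ is the cokernel of a morphism in $\ST$. In particular, there is an exact sequence
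\[
0\lrt D\lrt T\lrt X\lrt 0
\]
with $T\in\ST$ and $D\in\Fac(\ST)$.
\end{lemma}

\begin{proof}
Take an epimorphism $T'\to X$ with $T'\in\ST$, and map a projective $P$ onto its kernel. Then $X=\Coker(u\colon P\to T')$. With $f$ and $g$ as in (T3), we have $u=bf$ for some $b\colon T^0\to T'$. Consider
\[
v=\begin{pmatrix} b\\ -g\end{pmatrix}\colon T^0\lrt T'\oplus T^1 .
\]
A morphism $(x\ \ y)\colon T'\oplus T^1\to Y$ annihilates $v$ if and only if $xb=yg$. Since $g$ is the cokernel of $f$, for a given $x$ such a $y$ exists if and only if $xbf=0$, and it is then unique. So $(x\ \ y)\mapsto x$ is a bijection, natural in $Y$, from the morphisms annihilating $v$ to those annihilating $u$. Hence $\Coker v\cong\Coker u=X$. Take $T=T'\oplus T^1$ and let $D$ be the image of $v$.
\end{proof}

\begin{corollary}\label{Core}
If $\ST$ is support $\tau$-tilting, then ${}^{\perp_1}\Fac(\ST)\cap\Fac(\ST)=\ST$.
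\end{corollary}

\begin{proof}
The intersection contains $\ST$ by (T2). If $X$ lies in the intersection, the sequence of Lemma~\ref{Key} splits, so $X$ is a summand of $T\in\ST$.
\end{proof}

\begin{example}
The kernel of the initial epimorphism $T'\to X$ need not lie in $\Fac(\ST)$. For representations of the quiver $1\to 2$, take $\ST=\add(P_1\oplus S_1)$. The kernel of $P_1\to S_1$ is $P_2\notin\Fac(\ST)$. Using the approximation $P_2\to P_1$, the lemma replaces this epimorphism by $P_1\oplus S_1\to S_1$, whose kernel is $P_1$.
\end{example}

\begin{lemma}\label{TiltingIsTau}
Every tilting subcategory $\ST$ is support $\tau$-tilting.
\end{lemma}

\begin{proof}
For $T\in\ST$ we have $\Ext^2(T,-)=0$, so $\Ext^1(T,-)$ preserves epimorphisms. As it vanishes on $\ST$, it vanishes on $\Fac(\ST)$. In a sequence $0\to P\to T^0\to T^1\to 0$ with $T^0,T^1\in\ST$, the morphism $P\to T^0$ is a left $\ST$-approximation because $\Ext^1(T^1,\ST)=0$.
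\end{proof}

\section{$\tau$-cotorsion torsion triples}\label{Sec:Triples}
We now start from a triple $(\SC,\SD,\SF)$ and study the subcategory $\SC\cap\SD$.

\begin{proposition}\label{FromTriple}
Let $(\SC,\SD,\SF)$ be a $\tau$-triple. Then $\ST=\SC\cap\SD$ is support $\tau$-tilting and $\Phi(\ST)=(\SC,\SD,\SF)$.
\end{proposition}

\begin{proof}
The subcategory $\ST$ is additively closed, and (T1) is (C3). Since $\SD$ is closed under quotients, $\Fac(\ST)\subseteq\SD$, so (C1) gives (T2). For the same reason the object $C$ in (C2) lies in $\ST$, which gives (T3).

If $X\in\SD$, an epimorphism $P\to X$ with $P$ projective factors through the approximation in (C2), so $X\in\Fac(\ST)$. Thus $\SD=\Fac(\ST)$. It follows that $\SC={}^{\perp_1}\Fac(\ST)$ and $\SF=\SD^{\perp_0}=\ST^{\perp_0}$.
\end{proof}

\begin{proposition}\label{FromCotorsion}
Every cotorsion torsion triple $(\SC,\SD,\SF)$ is a $\tau$-triple, and $\ST=\SC\cap\SD$ is tilting.
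\end{proposition}

\begin{proof}
Conditions (C1) and (C4) hold by definition. For $P$ projective, take an exact sequence $0\to P\to T^0\to T^1\to 0$ with $T^0\in\SD$ and $T^1\in\SC$. Then $T^0,T^1\in\ST$, because $\SC$ is closed under extensions and $\SD$ under quotients. As $\Ext^1(T^1,\SD)=0$, we obtain (C2).

For any object $A$, take an exact sequence $0\to D\to C\to tA\to 0$ with $C\in\SC$ and $D\in\SD$. Then $C\in\ST$, because $\SD$ is closed under extensions. A morphism from an object of $\ST$ to $A$ factors through $tA$, and then through $C$ since $\Ext^1(\ST,D)=0$. This is (C3).

To see that $\ST$ is tilting, it only remains to bound the projective dimension of $T\in\ST$. Write $T=P/K$ and $K=Q/L$ with $P$ and $Q$ projective, and embed $Q$ in an object $Y\in\SD$. Then $K=Q/L\subseteq Y/L\in\SD$. Since $\Ext^1(T,Y/L)=0$, this inclusion extends to a morphism $P\to Y/L$, which lifts to $s\colon P\to Y$. The inverse image of $Q/L$ in $Y$ is $Q$, so $s$ restricts to a section $K\to Q$ of the projection $Q\to K$. Hence $K$ is projective.
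\end{proof}

\section{$\tau$-tilting subcategories and $\tau$-triples}\label{Sec:Bijection}
Two propositions about the map $\Phi$ will complete the proof.

\begin{proposition}\label{ToTriple}
If $\ST$ is support $\tau$-tilting, then $\Phi(\ST)$ is a $\tau$-triple.
\end{proposition}

\begin{proof}
Condition (C1) holds by construction, and (C3) follows from (T1) and Corollary~\ref{Core}. A morphism from a projective object to a quotient of $T\in\ST$ lifts to $T$. Hence the morphism $f$ in (T3) is a left $\Fac(\ST)$-approximation, and (C2) follows.

Given $A$, let $tA\in\Fac(\ST)$ be the image of a right $\ST$-approximation of $A$. A morphism $T\to A/tA$ with $T\in\ST$ lifts to $A$, since $\Ext^1(T,tA)=0$. The lift factors through $tA$, so the original morphism is zero. Thus $A/tA$ lies in $\ST^{\perp_0}=\Fac(\ST)^{\perp_0}$, which proves (C4).
\end{proof}

\begin{proposition}\label{ToCotorsion}
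If $\ST$ is tilting, then $\Phi(\ST)$ is a cotorsion torsion triple.
\end{proposition}

\begin{proof}
By Lemma~\ref{TiltingIsTau} and Proposition~\ref{ToTriple}, $\Phi(\ST)=(\SC,\SD,\SF)$ is a $\tau$-triple. Write a given object as $A=P/L$ with $P$ projective, and embed $P$ in $T^0\in\ST$ with $T^1=T^0/P\in\ST$. By Lemma~\ref{Key}, $T^0/L\cong T/D$ with $T\in\ST$ and $D\in\SD$. The subobject $A$ of $T^0/L$ therefore determines a chain
\[
D\subseteq E\subseteq T,\qquad E/D\cong A,\qquad T/E\cong T^1 .
\]
For $Y\in\SD$, the outer terms of the exact sequence $\Ext^1(T,Y)\to\Ext^1(E,Y)\to\Ext^2(T^1,Y)$ vanish, so $E\in\SC$. Thus the chain gives both required sequences:
\[
0\lrt D\lrt E\lrt A\lrt 0,\qquad 0\lrt A\lrt T/D\lrt T^1\lrt 0 .
\]
If $A\in\SC^{\perp_1}$, the second one splits and $A\in\SD$. The inclusion $\SD\subseteq\SC^{\perp_1}$ follows from (C1). So $(\SC,\SD)$ is a cotorsion pair.
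\end{proof}

\begin{theorem}\label{Bijection}
For any abelian category $\SA$ with enough projective objects, $\Phi$ and $\Psi$ are mutually inverse bijections
\[
\{\text{support $\tau$-tilting subcategories}\}\longleftrightarrow\{\text{$\tau$-cotorsion torsion triples}\},
\]
and they restrict to mutually inverse bijections
\[
\{\text{tilting subcategories}\}\longleftrightarrow\{\text{cotorsion torsion triples}\}.
\]
\end{theorem}

\begin{proof}
The maps are well defined by Propositions~\ref{ToTriple} and~\ref{FromTriple}. Corollary~\ref{Core} says that $\Psi\Phi$ is the identity, and Proposition~\ref{FromTriple} says that $\Phi\Psi$ is the identity. The collections in the second line are contained in those in the first by Lemma~\ref{TiltingIsTau} and Proposition~\ref{FromCotorsion}. They are mapped into each other by Propositions~\ref{ToCotorsion} and~\ref{FromCotorsion}.
\end{proof}

\end{document}
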